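\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ku}{K^\times}
\newcommand{\Fpu}{\F_p^\times}
\newcommand{\ws}{{\mathcal W}_{K,s}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\title{Rationality of Five-Valued Families of Weil Sums of Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a finite field of order $q=p^n$ with canonical additive character $\psi$, and let $s$ be prime to $q-1$.
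The Weil spectrum for $K$ and $s$ consists of the sums $\sum_{x\in K}\psi(x^s-ux)$ with $u\in K^\times$.
Katz and Wong proved that a spectrum with four distinct values is rational unless $q=5$.
We treat five values.
For $p\neq 5$, and also for $p=5$ when $n$ is odd, we show that the spectrum is five-valued and not rational exactly when $p\equiv 1\pmod 4$, $n$ is odd, $q>5$, and $s\equiv p^i(q+1)/2 \pmod{q-1}$ for some $i$.
Any further example must have $p=5$, $n$ even, $s\equiv 7$ or $11\pmod{24}$, and just two irrational values.
We also show that a spectrum generating a number field of degree $m>1$ has at least $2m$ distinct values whenever $p>m(m-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a finite field with $q=p^n$ elements, where $p$ is prime.
We write $\Tr\colon K\to\F_p$ for the absolute trace, and set $\zeta=\exp(2\pi i/p)$ and $\psi(x)=\zeta^{\Tr(x)}$.
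We fix an \emph{invertible exponent} $s$, meaning a positive integer prime to $q-1$, and consider the Weil sums
\[
W_u=\sum_{x\in K}\psi(x^s-ux)\qquad(u\in K).
\]
These are real algebraic integers \cite[Theorem 2.3]{Trachtenberg}, and $W_0=0$.
The multiset of all $W_u$ with $u\in\Ku$ is the \emph{Weil spectrum} for $K$ and $s$, and its underlying set is the \emph{value set} $\ws$.
The spectrum is \emph{$v$-valued} if $|\ws|=v$, and \emph{rational} if $\ws\subseteq\Z$.

The numbers $W_u-1$ are the crosscorrelation values of a maximal linear sequence with its decimation by $s$, and for this reason spectra with few values have been sought since the 1960s.
The survey \cite{Helleseth-Li} collects families with three to six values.
Helleseth \cite[Theorem 4.2]{Helleseth} showed that the spectrum is rational exactly when $s\equiv1\pmod{p-1}$.
More generally, by \cite[Lemma 5.3]{AKL}, the \emph{degree} $m=[\Q(\ws):\Q]$ of the spectrum is
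\begin{equation}\label{degree}
m=\frac{p-1}{\gcd(p-1,s-1)}.
\end{equation}
Spectra with at most two values lie in $\{0,q\}$ (see \cite[Section 1]{KW}), and the next two cases are settled by \cite[Theorem 1.7]{Katz-2012} and \cite[Theorem 1.5]{KW}.

\begin{theorem}[Katz, 2012]
Every $3$-valued Weil spectrum is rational.
\end{theorem}

\begin{theorem}[Katz--Wong, 2023]\label{four}
The only $4$-valued Weil spectrum that is not rational is the one with $q=5$ and $s\equiv3\pmod4$.
\end{theorem}

With five values there are infinitely many exceptions.
They come from the exponent $(q+1)/2$, whose spectrum goes back to Helleseth \cite{Helleseth}, and the exception in Theorem~\ref{four} is the smallest member of this family.
Our main result says that there are no others, apart from one restricted possibility in characteristic $5$.

\begin{theorem}\label{main}
Let $K$ be a finite field of order $q=p^n$ and let $s$ be an invertible exponent over $K$.
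If the Weil spectrum for $K$ and $s$ is $5$-valued and not rational, then one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{family} $p\equiv1\pmod4$, $n$ is odd, $q>5$, and $s\equiv p^i(q+1)/2\pmod{q-1}$ for some $i$;
\item\label{leftover} $p=5$, $n$ is even, $s\equiv7$ or $11\pmod{24}$, and exactly two elements of $\ws$ are irrational.
\end{enumerate}
Conversely, whenever \ref{family} holds, the spectrum is $5$-valued and not rational, with $\ws=\{0,\pm\sqrt q,(q\pm\sqrt q)/2\}$.
\end{theorem}

The classification is thus complete for every field that does not contain $\F_{25}$.
We know no example of \ref{leftover}, but we have not been able to exclude it for all $n$; see Remark~\ref{open}.

Our second result applies to any number of values.

\begin{theorem}\label{general}
Suppose that the Weil spectrum for $K$ and $s$ has degree $m>1$ and that $p>m(m-1)$.
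Then $|\ws|\geq2m$.
If moreover $m\nmid n$, then at least $2m$ elements of $\ws$ are irrational.
\end{theorem}

The hypothesis on $p$ is automatic for $m\leq4$, but it cannot be omitted in general (Remark~\ref{needed}).
The bound is attained for $(q,s)=(5,3)$ and $(7,5)$.

We use the framework of \cite{KW}, which sorts spectra by the Galois action on their values and relates products of Weil sums to point counts.
To this we add a $p$-adic interpolation argument for Lagrange resolvents and a geometric argument in $K^2$.
Section~\ref{NUMBERS} recalls the Galois action and defines the resolvents.
Section~\ref{BOUNDS} bounds their valuations from both sides and deduces Theorem~\ref{general}.
Section~\ref{SETS} studies spectra of degree $2$, and Section~\ref{ACTIONS} proves Theorem~\ref{main}.

\section{Algebraic number theory}\label{NUMBERS}

From now on we assume that $m>1$.
Sums over $u$ or $w$ run through $\Ku$ unless another range is given.
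We fix an extension $v_p$ of the $p$-adic valuation to $\overline{\Q}$, with $v_p(p)=1$, and let $\cO$ be its valuation ring.
Let $\tau$ be the permutation of $\ws$ induced by a generator of the Galois group of $\Q(\zeta)$ over $\Q$.
An \emph{orbit} will mean an orbit of $\tau$, so the orbits of size $1$ are the rational values.

\begin{lemma}[{\cite[Section 2]{KW}}]\label{galois}
We have $p\equiv1\pmod{2m}$.
There is an element $\lambda\in\Fpu$ of order $m$ such that $\tau(W_u)=W_{\lambda u}$ for all $u\in\Ku$.
The set $\ws$ is not a single orbit.
\end{lemma}

\begin{lemma}[{\cite[Lemmas 5.10 and 5.14]{KW}}]\label{moments}
We have $\sum_uW_u=q$.
For $t\in\Ku$, the sum $\sum_uW_uW_{tu}$ is $q^2$ if $t=1$ and is $0$ otherwise.
For $k\geq2$ and $t_1,\dots,t_k\in\Ku$, we have $\sum_uW_{t_1u}\cdots W_{t_ku}\in q^2\Z$.
\end{lemma}

The last sum is given in \cite{KW} as $(q^2Q-q^k)/(q-1)$ with $Q\in\Z$; it lies in $q^2\Z$ because it is an algebraic integer.

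For a multiplicative character $\chi$ of $K$, let $G(\chi)=\sum_u\chi(u)\psi(u)$.
Let $\wt(a)$ be the sum of the base $p$ digits of $a$.
Let $\omega$ be the Teichm\"uller character attached to $v_p$.
It has order $q-1$, and Stickelberger's theorem \cite[Chapter 1, Theorem 2.1]{Lang} states that
\begin{equation}\label{stick}
v_p(G(\omega^{-a}))=\frac{\wt(a)}{p-1}\qquad(0<a<q-1).
\end{equation}
For $j\in\Z/m\Z$, we define the \emph{resolvent} $R_j$ and its valuation $\nu_j$ by
\[
R_j(u)=\sum_{t\in\langle\lambda\rangle}\omega^{-j}(t)W_{tu}\quad(u\in\Ku),
\qquad
\nu_j=\min_{u\in\Ku}v_p(R_j(u)).
\]
In particular, $R_0(u)$ is the trace of $W_u$ from $\Q(\ws)$ to $\Q$, so it lies in $\Z$.

\begin{lemma}\label{resolvent}
Let $e$ be the additive order of $j\in\Z/m\Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The number $R_j(u)^e$ depends only on the orbit of $W_u$, and it vanishes unless $e$ divides the size of that orbit.
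\item We have $\sum_u|R_j(u)|^2=mq^2$, and $v_p\bigl(\sum_uR_j(u)^k\bigr)\geq2n$ for all $k\geq2$.
\item Some orbit has size $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{galois}, $R_j(u)$ is determined by the value $W_u$.
Also $R_j(\lambda u)=\omega^j(\lambda)R_j(u)$, and $\omega^j(\lambda)$ is a root of unity of order $e$.
Hence $R_j^e$ is constant on orbits.
If the orbit of $W_u$ has size $k$, then $R_j(\lambda^ku)=R_j(u)$, so $R_j(u)=0$ or $e\mid k$.
This proves (i).
Part (ii) follows by expanding and using Lemma~\ref{moments}.
It shows that $R_1$ is not identically zero, so (i) gives (iii).
\end{proof}

\section{Bounds on valuations of resolvents}\label{BOUNDS}

We first show that a resolvent with few values is highly divisible by $p$.

\begin{proposition}\label{lower}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j$ has order $e\geq2$ and $R_j^e$ takes exactly $k$ nonzero values, then $\nu_j>n/(ek)$.
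\item Either some value of $R_0$ is divisible by $q$, or the product of the distinct values of $R_0$ is divisible by $q^2$.
\item If $R_0$ takes exactly $k$ values, then $\nu_0>n/k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Divide $R_j$ by one of its values of least valuation to get a function $g\colon\Ku\to\cO$.
Let $M$ be the number of $u$ for which $g(u)$ is a unit.
Since $0<M<q$, we have $v_p(M)<n$.
We shall use the following fact: if $F,H\in\cO[x]$, where $F$ is monic and $H$ takes a unit value at each root of $F$, then their resultant is a unit, so there is $J\in\cO[x]$ with $\deg J<\deg F$ and $HJ\equiv1\pmod F$.

For (i), let $F=\prod(x-y)$, taken over the unit values $y$ of $g^e$, and let $H=x\prod(x-y)$, taken over its nonzero nonunit values.
Then $P=HJ$ has degree at most $k$ and no constant term, and $M=\sum_uP(g(u)^e)$.
Lemma~\ref{resolvent}(ii) gives $n>v_p(M)\geq2n-ek\nu_j$.

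For (ii), let $x_1,\dots,x_k$ be the values of $R_0$, arranged so that $v_p(x_1)\leq\dots\leq v_p(x_k)$, and let $\sigma_i$ be their $i$th elementary symmetric function.
We have $k\geq2$, because $\sum_uR_0(u)=mq$ is not divisible by $q-1$.
Expanding $\sum_u\prod_i(R_0(u)-x_i)=0$ yields
\[
(q-1)\sigma_k\equiv mq\,\sigma_{k-1}\pmod{q^2}.
\]
If $v_p(x_k)<n$, the right side has larger valuation than the left, so $q^2\mid\sigma_k$.

For (iii), suppose that $k\nu_0\leq n$, and take $g=R_0/x_1$ and $y_i=x_i/x_1$.
By (ii), either $v_p(y_k)\geq n-\nu_0\geq n/2$ or $\sum_iv_p(y_i)\geq2n-k\nu_0\geq n$.
In both cases $y_k$ is a nonunit and
\begin{equation}\label{error}
2v_p(y_k)+\sum_{i<k}v_p(y_i)\geq n.
\end{equation}
Let $F=\prod(x-y_i)$, taken over the units $y_i$, and let $H=x^2\prod(x-y_i)$, taken over the nonunits $y_i$ with $i<k$.
Then $P=HJ$ is divisible by $x^2$ and has degree at most $k$.
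If $N$ is the frequency of $x_k$, then
\[
M=\sum_uP(g(u))-NP(y_k).
\]
The sum has valuation at least $2n-k\nu_0\geq n$, and $v_p(P(y_k))\geq n$ by \eqref{error}.
This contradicts $v_p(M)<n$.
\end{proof}

Upper bounds come from characters of subfields.
Katz, Langevin, Lee, and Sapozhnikov \cite[Section 2]{KLLS} bound the valuations of the sums $W_u$ in this way.
Here we also record which resolvent is responsible.

\begin{lemma}\label{lift}
Let $f\mid n$, and let $a,b$ be integers with $0<a,b<p^f-1$ and $sa+b\equiv0\pmod{p^f-1}$.
Then
\[
\nu_{bn/f}\leq\frac nf\cdot\frac{\wt(a)+\wt(b)}{p-1}.
\]
\end{lemma}
\begin{proof}
Let $a'$ and $b'$ be the products of $a$ and $b$ with $(q-1)/(p^f-1)$.
Their digits are those of $a$ and $b$ repeated $n/f$ times.
Also $sa'+b'\equiv0\pmod{q-1}$ and $b'\equiv bn/f\pmod m$.
With $\chi=\omega^{-b'}$ we have $\overline\chi(x)=\omega^{-a'}(x^s)$, so
\begin{align*}
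\frac1m\sum_uR_{bn/f}(u)\chi(u)&=\sum_uW_u\chi(u)\\
&=G(\chi)\sum_{x\in\Ku}\psi(x^s)\overline\chi(-x)=\pm G(\omega^{-b'})G(\omega^{-a'}).
\end{align*}
Now apply \eqref{stick}.
\end{proof}

\begin{lemma}\label{prime}
If $p>m(m-1)$, then $\nu_{bn}\leq n/m$ for some $b$ prime to $m$.
\end{lemma}
\begin{proof}
Put $d=(p-1)/m$, so that $d\geq m-1$.
By \eqref{degree}, $s-1=ds'$ with $s'$ prime to $m$.
Choose $a$ with $1\leq a\leq m-1$ and $s'a\equiv-1\pmod m$, and let $b=d-a\geq0$.
Then $sa+b=d(s'a+1)\equiv0\pmod{p-1}$.
In particular $b\equiv-sa\pmod m$ is prime to $m$, and so $b>0$.
Apply Lemma~\ref{lift} with $f=1$.
\end{proof}

For $p\geq13$, the next bound follows from \cite[Section 5]{KLLS}.
We include a short proof.

\begin{lemma}\label{quadratic}
Suppose that $m=2$ and $n$ is even.
Then $\min\{\nu_0,\nu_1\}\leq n/4$, unless $p=5$ and $s\equiv7$ or $11\pmod{24}$.
\end{lemma}
\begin{proof}
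Put $h=(p-1)/2$ and $r=h+1$.
Then $h$ is even, $s\equiv1+h\pmod{p-1}$, and $s$ is prime to $p^2-1$.
By Lemma~\ref{lift} with $f=2$, it is enough to find $a,b$ as in that lemma with $\wt(a)+\wt(b)=h$.
For $p=5$, the cases to be treated are $s\equiv19$ and $23\pmod{24}$, where we take $(a,b)=(1,5)$ and $(1,1)$, respectively.

Let $p\geq13$, so that $r\geq7$.
There are odd integers $x,y$ with $sx+y\equiv0\pmod r$ and $|x|+|y|\leq r-3$.
Indeed, let $y_0$ be the odd integer with $|y_0|<r$ and $y_0\equiv-s\pmod r$.
The pair $(1,y_0)$ works unless $y_0=\pm(r-2)$, and then $(3,\pm(r-6))$ works.

Choose nonnegative integers $a_0,a_1,b_0,b_1$ with sum $h$ such that $a_0-a_1=x$, $b_0-b_1=y$, and $\min\{a_0,a_1\}=0$.
Then $b_0,b_1\geq1$.
Put $a=a_0+a_1p$ and $b=b_0+b_1p$.
Since $a$ is odd, $sa+b\equiv ha+h\equiv0\pmod{p-1}$, and also $sa+b\equiv sx+y\equiv0\pmod r$.
So $sa+b$ is divisible by $(p-1)r=(p^2-1)/2$.
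Replacing $(a,b)$ with $(a+p+1,b-p-1)$ preserves the total weight and changes $sa+b$ by $(s-1)(p+1)$, an odd multiple of $(p^2-1)/2$.
One of the two pairs therefore has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Lemma~\ref{prime} supplies an index $j$ of order $e=m/\gcd(m,n)$ with $\nu_j\leq n/m$.
Recall from Lemma~\ref{resolvent} that some orbit has size $m$.

If $e=1$, then $R_0$ takes more than $m$ values by Proposition~\ref{lower}(iii).
So there are at least $m$ further orbits, and $|\ws|\geq2m$.
If $e\geq2$, then $R_j^e$ takes more than $m/e$ nonzero values by Proposition~\ref{lower}(i).
So there are at least $m/e$ further orbits of size divisible by $e$, and at least $2m$ values are irrational.
\end{proof}

\begin{remark}\label{needed}
Let $q=p\equiv1\pmod8$ and $s=(p-3)/2$.
Then $s^2\equiv1\pmod{p-1}$ and $m=(p-1)/2$.
If $u$ is a nonsquare, then $u^s=-1/u$, and the substitution $x=-y^s/u$ turns $x^s-ux$ into $y^s+uy$.
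Thus $W_u=W_{-u}$ for all $m$ nonsquares $u$, and $|\ws|\leq3m/2$.
\end{remark}

\section{Algebraic sets and bilateral symmetry}\label{SETS}

In this section $m=2$.
Thus $p\equiv1\pmod4$, $\lambda=-1$, and $\Q(\ws)=\Q(\sqrt p)$.
Moreover $t^s=\eta(t)t$ for $t\in\Fpu$, where $\eta$ is the quadratic character of $\F_p$.
As in \cite{KW}, we write the two resolvents as
\[
\Omega_u=W_u+W_{-u}\in\Z,\qquad\Phi_u=W_u-W_{-u}\in\sqrt p\,\Z.
\]
The value $W_u$ is rational exactly when $\Phi_u=0$.
Lemma~\ref{moments} gives
\begin{equation}\label{low}
\sum_u\Omega_u=2q,\qquad\sum_u\Omega_u^2=\sum_u\Phi_u^2=2q^2.
\end{equation}

\subsection{Products of Weil sums}
For $w\in K$, let
\begin{align*}
V_w&=|\{(x,y)\in K^2:x+y=1,\ x^s+y^s=w^s\}|,\\
U_w&=|\{(x,y)\in K^2:x+y=1,\ x^s-y^s=w^s\}|-1,
\end{align*}
and put $Z_w=V_w+V_{-w}+2U_w$.
Directly from the definitions, $V_0=U_0=0$ and $V_1\geq2$.

\begin{lemma}[{\cite[Proposition 5.13 and Lemma 5.19]{KW}}]\label{products}
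For every $u\in\Ku$,
\[
W_u^2=\sum_wV_wW_{u/w},\qquad W_uW_{-u}=\sum_wU_wW_{u/w}.
\]
Furthermore, $U_w=U_{-w}$, $U_1=V_{-1}$, and $\sum_wU_w=0$.
\end{lemma}

It follows that $\Omega_u^2=\sum_wZ_wW_{u/w}$ and $Z_1=Z_{-1}=V_1+3V_{-1}$.
By Lemma~\ref{moments}, the functions $u\mapsto W_{u/w}$ are pairwise orthogonal, each with squared norm $q^2$.
So the coefficients in these expansions are unique, and taking inner products gives
\begin{equation}\label{high}
\sum_u\Omega_u^3=2q^2Z_1,\qquad
\sum_u\Omega_u^4=q^2\sum_wZ_w^2,\qquad
\sum_wV_wV_{-w}=\sum_wU_w^2.
\end{equation}
The last identity comes from computing $\sum_uW_u^2W_{-u}^2$ in two ways.

\subsection{Symmetrized sums with few values}
The exponent $(q+1)/2$ can be recognized from the size of $\Omega$.

\begin{lemma}\label{peak}
If $|\Omega_t|\geq q$ for some $t\in\Ku$, then $n$ is odd and $s\equiv p^i(q+1)/2\pmod{q-1}$ for some $i$.
\end{lemma}
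\begin{proof}
By \eqref{low}, $\Omega$ equals $q$ at $\pm t$ and vanishes elsewhere.
Fourier inversion gives $\psi(x^s)=q^{-1}\sum_uW_u\psi(ux)$, and hence
\[
\psi(x^s)+\psi(-x^s)=\psi(tx)+\psi(-tx).
\]
Thus $\Tr(x^s)^2=\Tr(tx)^2$ for all $x\in K$.
Let $S\subseteq\Z/(q-1)\Z$ consist of the residues $p^i+p^j$ with $0\leq i\leq j<n$, which are distinct.
Expanding both squares and using the linear independence of the power functions on $\Ku$, we find that $sS=S$.

Since $p\geq5$, a sum of four terms from $\{1,p,\dots,p^{n-1}\}$ involves no carries and is at most $q-1$.
So the residues $2p^i$ are exactly those $z\in S$ for which $2z$ is not a sum of two distinct elements of $S$.
Multiplication by $s$ preserves this property, whence $2s\equiv2p^i\pmod{q-1}$ for some $i$.
As $s\not\equiv1\pmod{p-1}$, we must have $s\equiv p^i+(q-1)/2\equiv p^i(q+1)/2\pmod{q-1}$, and $p-1$ cannot divide $(q-1)/2$.
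The latter means that $n$ is odd.
\end{proof}

The next lemma adapts a vanishing argument from the proof of \cite[Proposition 6.5]{KW}.

\begin{lemma}\label{three}
Suppose that $\Omega$ takes at most three values and that $|\Omega_u|<q$ for all $u$.
Then its values are $0$, $X$, and $Y$ for some $X>0>Y$.
The number $\kappa=-XY/q$ is a positive integer, and $Z_1=X+Y+\kappa$.
\end{lemma}
\begin{proof}
By \eqref{low}, $\Omega$ takes a positive value.
It also takes a negative value, as otherwise $\sum_u\Omega_u^2<q\sum_u\Omega_u$.
Let $X$ be the least positive value and $Y$ the greatest negative one.

Suppose that $0$ is not a value.
Every value then has valuation less than $n$.
By Proposition~\ref{lower}(ii), there are three values and $v_p(XY)>n$, so $|XY|\geq5q$.
On the other hand,
\[
0\leq\sum_u(\Omega_u-X)(\Omega_u-Y)=2q^2-2q(X+Y)-(q-1)|XY|,
\]
and $X+Y\geq2-q$, so $|XY|\leq4q$.
This contradiction shows that the values are $0,X,Y$.
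Expanding $\sum_u\Omega_u(\Omega_u-X)(\Omega_u-Y)=0$ with \eqref{low} and \eqref{high} now gives $Z_1=X+Y+\kappa$, so $\kappa\in\Z$.
\end{proof}

\section{Cyclotomic actions on value sets of size five}\label{ACTIONS}

We continue to assume that $m>1$, and we go through the possible actions of $\tau$ on a value set with five elements.

\begin{proposition}[{\bf Reduction to involutions}]\label{involution}
If $|\ws|=5$, then $m=2$.
\end{proposition}
\begin{proof}
There is an orbit of size $m$, and it is not all of $\ws$, so $m\leq4$.
By Lemma~\ref{galois}, $p\geq7$ if $m=3$, and $p\geq17$ if $m=4$.
In either case Theorem~\ref{general} would give at least six values.
\end{proof}

So $\tau$ is a transposition or a product of two disjoint transpositions, and Section~\ref{SETS} applies.

\begin{proposition}[{\bf Action as a transposition}]\label{one}
If $|\ws|=5$ and $\tau$ is a transposition, then $p=5$, $n$ is even, and $s\equiv7$ or $11\pmod{24}$.
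\end{proposition}
\begin{proof}
Here $\Phi^2$ takes one nonzero value and $\Omega$ takes at most four values.
Proposition~\ref{lower} gives $\nu_1>n/2$ and $\nu_0>n/4$.
Then $n$ is even by Lemma~\ref{prime}, and the rest follows from Lemma~\ref{quadratic}.
\end{proof}

\begin{proposition}[{\bf Action as two disjoint transpositions}]\label{two}
If $|\ws|=5$ and $\tau$ is a product of two disjoint transpositions, then $n$ is odd and $s\equiv p^i(q+1)/2\pmod{q-1}$ for some $i$.
\end{proposition}

By Lemma~\ref{peak}, we may assume that $|\Omega_u|<q$ for all $u$ and look for a contradiction.
There are three orbits, so Lemma~\ref{three} applies, and the values $0,X,Y$ of $\Omega$ correspond bijectively to the orbits.
Note that $v_p(X),v_p(Y)<n$.
We proceed in six steps.

\begin{step}\label{zero}
The rational element of $\ws$ is $0$.
\end{step}
\begin{proof}
Suppose not.
Then $\{X,Y\}=\{B,E\}$, where $B$ is twice the rational value, and $\Omega$ equals $E$ on one irrational orbit and $0$ on the other.
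Let $2N_E$ and $2N_0$ be the frequencies of these two values of $\Omega$.
Let $\alpha$ and $\beta$ be the corresponding values of $\Phi^2$; each is $p$ times a nonzero square.
Summing $(\Omega_u-B)(\Omega_u-E)$, $\Omega_u(\Omega_u-B)$, and $\Phi_u^2$ over $u$, we get
\begin{equation}\label{counts}
2N_0=q-1-\frac{2(q-B-E)}{\kappa},\quad
N_E=\frac{q(q-B)}{E(E-B)},\quad
N_E\alpha+N_0\beta=q^2.
\end{equation}

Put $b=v_p(B)$ and $e=v_p(E)$.
Since $v_p(\kappa)=b+e-n<\min\{b,e\}$, we have $b,e\geq1$ and $p\nmid N_0$.
Also $2N_E\alpha E=\sum_u\Phi_u^2\Omega_u$ is divisible by $q^2$ by Lemma~\ref{moments}.
With \eqref{counts}, this gives
\begin{equation}\label{vals}
v_p(N_E\alpha)\geq2n-e,\qquad v_p(\beta)\geq2n-e.
\end{equation}
As $N_0\beta<q^2$, it follows that $N_0<p^e\leq q/5$.

The integer $\kappa$ is even because $B$ is even.
If $\kappa\geq4$, then $B+E+\kappa=Z_1\geq2$ gives $(q-B-E)/\kappa\leq(q+2)/4$.
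Then $2N_0\geq q/2-2$, contrary to $2N_0\leq2q/5-2$.
Therefore $\kappa=2$, so that
\[
b+e=n,\qquad(B,E)=\pm(2p^b,-p^e),\qquad2N_0=B+E-1.
\]
From $0<N_0<p^e$ we see that $b=e$ if $B>0$, and that $b<e$ if $B<0$.
By \eqref{counts}, $N_E=p^bk$, where
\[
k=\frac{p^e-2}{3}\quad\text{if }B>0,\qquad
k=\frac{p^e+2}{p^{e-b}+2}\quad\text{if }B<0.
\]
In both cases $k$ is an integer prime to $p$.
By \eqref{vals} we may write $\alpha=q\alpha'$ and $\beta=qp^b\beta'$ with positive integers $\alpha',\beta'$, and then
\begin{equation}\label{reduced}
k\alpha'+N_0\beta'=p^e.
\end{equation}

If $B>0$, then $n$ is even while $v_p(\alpha)$ is odd, so $p\mid\alpha'$.
Thus $k\alpha'\geq5(p^e-2)/3\geq p^e$, contradicting \eqref{reduced}.

If $B<0$, then $N_0=(p^e-2p^b-1)/2>p^e/4$, so $\beta'\leq3$.
Since $\beta'$ is a square or $p$ times a square, $\beta'=1$.
Now \eqref{reduced} reads $2k\alpha'=p^e+2p^b+1$.
As $k\mid p^e+2$, we get $k\mid2p^b-1$.
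But $k=p^b-2(p^b-1)/(p^{e-b}+2)$ lies strictly between $5p^b/7$ and $p^b$.
So $(2p^b-1)/k$ is an odd integer strictly between $1$ and $3$, which is absurd.
\end{proof}

\begin{step}\label{numerics}
For each $w\in K\setminus\{\pm1\}$, either $U_w=-1$ or $U_w=V_w=V_{-w}=0$.
Moreover, $V_{-1}\equiv-1\pmod p$, and
\begin{gather}
q=(\kappa+3)V_{-1}+V_1,\label{linear}\\
\sum_{w\neq\pm1}V_wV_{-w}=2V_{-1}(V_{-1}+1-V_1).\label{overlap}
\end{gather}
\end{step}
\begin{proof}
The norm $W_uW_{-u}$ depends only on the orbit of $W_u$.
So it is a function of $\Omega_u$, and by Step~\ref{zero} it vanishes exactly when $\Omega_u=0$.
Hence it equals $c\,\Omega_u^2+c'\Omega_u$ for some $c,c'\in\Q$, not both zero.
Summing over $u$ gives $c'=-qc$, so $c\neq0$.
Comparing coefficients by means of Lemma~\ref{products}, we obtain
\[
V_{-1}=U_1=c(Z_1-q),\qquad U_w=cZ_w\quad(w\neq\pm1).
\]
Since $q-Z_1=(q-X)(q-Y)/q>0$ and $V_{-1}\geq0$, we have $c<0$ and $V_{-1}>0$.

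For $w\neq\pm1$, the second relation reads $(1-2c)U_w=c(V_w+V_{-w})$.
As $U_w\geq-1$ and $V_{\pm w}\geq0$, the first claim follows.
Because $\sum_wU_w=0$, exactly $2V_{-1}$ elements $w$ have $U_w=-1$.
So $\sum_wU_w^2=2V_{-1}^2+2V_{-1}$, and \eqref{high} gives \eqref{overlap}.

Likewise $\sum_wZ_w^2=2Z_1^2+2V_{-1}/c^2$.
Expanding $\sum_u\Omega_u^2(\Omega_u-X)(\Omega_u-Y)=0$ therefore gives
\[
Z_1^2+V_{-1}/c^2=(Z_1-\kappa)Z_1+\kappa q.
\]
Thus $V_{-1}/c^2=\kappa(q-Z_1)=-\kappa V_{-1}/c$, and $c=-1/\kappa$.
Hence $\kappa V_{-1}=q-Z_1$, which is \eqref{linear}.
Finally, $V_{-1}=-(q/X-1)(q/Y-1)$, and both $q/X$ and $q/Y$ have positive valuation.
\end{proof}

We now read these counts geometrically.
Regard $K^2$ as a vector space over $\F_p$, and call its subspaces of dimension $1$ and $2$ \emph{lines} and \emph{planes}.
Let
\[
\cC=\{(x,\varepsilon x^s):x\in\Ku,\ \varepsilon=\pm1\},\qquad\sgn(x,\varepsilon x^s)=\varepsilon.
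\]
For $t\in\Fpu$ and $a\in\cC$, we have $ta\in\cC$ and $\sgn(ta)=\eta(t)\sgn(a)$.
So $\cC\cup\{0\}$ is a union of lines.
Call a plane \emph{rich} if it contains at least three of these lines.

\begin{step}\label{unique}
If $a,b\in\cC$ have opposite signs and $z=a+b\notin\cC\cup\{0\}$, then $\{a,b\}$ is the only pair of elements of $\cC$ with sum $z$.
\end{step}
\begin{proof}
Count the ordered pairs in $\cC$ with sum $z$ and with signs $(+,+)$, $(-,-)$, and $(+,-)$.
If $z=(x,(wx)^s)$ with $x\neq0$, then $w\neq\pm1$, and the three counts are $V_w$, $V_{-w}$, and $U_w+1$.
The claim then follows from Step~\ref{numerics}.
If $z$ has first coordinate $0$, the counts are $0$, $0$, and $1$.
\end{proof}

\begin{step}\label{rich}
At most one line of a rich plane is not contained in $\cC\cup\{0\}$.
\end{step}
\begin{proof}
Identify the plane with $\F_p^2$ and choose a generator of each of its $p+1$ lines.
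Let $I$ be the set of chosen generators in $\cC$, and let $J$ be the set of the others.
For $z\in J$ and distinct $a,b\in I$, we have
\[
z=\frac{\det(z,b)}{\det(a,b)}\,a+\frac{\det(a,z)}{\det(a,b)}\,b.
\]
Since $|I|\geq3$, there are several such decompositions of $z$, so the two summands have the same sign by Step~\ref{unique}.
As $\eta(-1)=1$, this says that $\eta(\det(z,a))\sgn(a)$ does not depend on $a\in I$.

Paley's matrix $P=(\eta(\det(y,y')))_{y,y'\in I\cup J}$, with $\eta(0)=0$, satisfies $P^{\mathsf T}P=p\cdot\mathrm{Id}$.
Indeed, the inner product of two distinct columns is $\sum_{t\in\Fpu}\eta(t)=0$.
Apply $P$ to the vector that equals $\sgn$ on $I$ and $0$ on $J$.
The image has entries $\pm|I|$ on $J$, so $|J||I|^2\leq p|I|$.
Since $|I|+|J|=p+1$, this means that $(|I|-1)(|J|-1)\leq0$, and so $|J|\leq1$.
\end{proof}

For $a,b\in\cC$, write $a\sim b$ if $a$ and $b$ span a line or a rich plane.

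\begin{step}\label{classes}
The relation $\sim$ is an equivalence relation.
The class of $(1,1)$ has $4V_{-1}$ elements, and $2V_{-1}$ divides $q-1$.
\end{step}
\begin{proof}
Suppose that $a\sim b$ and $b\sim d$.
If $a,b,d$ are linearly dependent, then $a\sim d$ at once.
Otherwise, rescale $d$ so that $a$ and $d$ have opposite signs.
By Step~\ref{rich}, both $a+tb$ and $d-tb$ lie in $\cC$ for all but at most two $t\in\Fpu$.
Since $p\geq5$, this gives a second pair with sum $a+d$, and Step~\ref{unique} forces $a+d\in\cC$.
So $a$ and $d$ span a rich plane, and $\sim$ is transitive.

Now let $b=(1,1)$ and $a=(x,-x^s)$ with $x\in\Ku$.
We claim that $a\sim b$ if and only if $a+b\in\cC$.
If $a$ and $b$ are dependent, both statements hold, since $\sgn(-b)=1$ shows that $a\neq-b$.
If they are independent, the claim follows from the definition of a rich plane and Step~\ref{unique}.

Next, $a+b\in\cC$ means that $x\neq-1$ and $1-x^s=\pm(1+x)^s$.
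Under $x\mapsto(1/(1+x),x/(1+x))$, such $x$ correspond to the solutions counted by $U_1+1$ and $U_{-1}+1$, other than $(1,0)$ and $(0,1)$.
So the class of $b$ has $U_1+U_{-1}=2V_{-1}$ elements of sign $-1$.
Multiplying by a nonsquare of $\F_p$ shows that it has as many of sign $+1$.

Finally, $\Ku$ acts $\F_p$-linearly on $K^2$ by $(x,y)\mapsto(tx,t^sy)$.
This action preserves $\cC$, signs, and $\sim$, and it is simply transitive on the elements of sign $+1$.
The stabilizer of the class of $b$ is therefore a subgroup of order $2V_{-1}$.
\end{proof}

\begin{step}
We reach a contradiction, which proves Proposition~\ref{two}.
\end{step}
\begin{proof}
By Step~\ref{classes} and \eqref{linear}, $V_{-1}$ divides the positive integer $V_1-1$.
So the right side of \eqref{overlap} is at most $0$, and $V_wV_{-w}=0$ for all $w\neq\pm1$.

Suppose that a rich plane contains a vector $z\notin\cC\cup\{0\}$.
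Let $a$ be any vector of that plane that is not a multiple of $z$.
Then $a$ and $z-a$ lie in $\cC$ by Step~\ref{rich}, and they have the same sign by Step~\ref{unique}.
Both signs occur as $a$ varies.
The counts in the proof of Step~\ref{unique} then give $V_wV_{-w}>0$ for some $w\neq\pm1$, which is impossible.

Thus every rich plane lies in $\cC\cup\{0\}$.
If $L$ rich planes pass through $(1,1)$, then counting the class of $(1,1)$ gives
\[
4V_{-1}=(p-1)+L(p^2-p)\equiv-1\pmod p.
\]
But $4V_{-1}\equiv-4\pmod p$ by Step~\ref{numerics}, and $p\neq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the spectrum is $5$-valued and not rational.
Then $m=2$ by Proposition~\ref{involution}, so $p\equiv1\pmod4$.
Also $q>5$, since $|\ws|\leq q-1$.
Proposition~\ref{two} gives \ref{family} if four values are irrational, and Proposition~\ref{one} gives \ref{leftover} if two are.

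For the converse we repeat the known computation.
Multiplying $s$ by a power of $p$ does not change $W_u$, so let $s=(q+1)/2$.
Then $x^s=\rho(x)x$, where $\rho$ is the quadratic character of $K$, with $\rho(0)=0$.
Since $q\equiv1\pmod4$, we have $G(\rho)=\pm\sqrt q$, which is irrational because $n$ is odd.
Separating squares from nonsquares gives
\[
W_u=\frac q2(\delta_{u,1}+\delta_{u,-1})+\frac{G(\rho)}2\bigl(\rho(1-u)-\rho(1+u)\bigr),
\]
where $\delta$ is the Kronecker delta.
Thus $\{W_1,W_{-1}\}=\{(q\pm\sqrt q)/2\}$.
From $\sum_{u\in K}\rho(1-u^2)=-1$ and the symmetry $u\mapsto-u$, each of $\pm\sqrt q$ occurs $(q-1)/4$ times.
The remaining $(q-5)/2>0$ elements of $\Ku$ give the value $0$.
\end{proof}

\begin{remark}\label{open}
The exception in Lemma~\ref{quadratic} is genuine.
For $p=5$ and $s=7$, Katz and Rojas-Le\'on \cite{KRL} show that the numbers $-W_u/\sqrt q$ are character values of a finite group, so $\sqrt q$ divides every $W_u$.
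Our valuation argument therefore cannot remove alternative \ref{leftover} of Theorem~\ref{main}.

That alternative is, however, impossible when $n=2\ell^k$ with $\ell$ an odd prime and $k\geq0$.
Suppose that it holds.
After multiplying $s$ by $5$ if necessary, we have $s\equiv7\pmod{24}$.
If $E$ is the sum of the two irrational values, then $W_u^2-W_{-u}^2=E(W_u-W_{-u})$ for all $u$.
Lemma~\ref{products} then gives $V_w=V_{-w}$ for $w\neq\pm1$.
For $x\in\F_{25}$ and $y=x(1-x)$, we have $x^s+(1-x)^s=1-2y(1-y)^2$.
This equals $2$ when $(y-2)^2(y-3)=0$, which holds for four $x\in\F_{25}$.
It equals $-2$ when $y^3-2y^2+y+1=0$, which holds for none, as this cubic is irreducible over $\F_5$.
The solutions in $K\setminus\F_{25}$ fall into Galois orbits over $\F_{25}$ of size divisible by $\ell$.
Hence $V_2-V_{-2}\equiv\pm4\pmod\ell$, a contradiction.
For the other even $n$, we leave the question open.
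\end{remark}

\end{document}
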